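\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\tr{\operatorname{tr}}
\def\err{\operatorname{err}}
\def\med{\operatorname{med}}
\def\Rr{\Psi_{\rm r}}
\def\Ro{\Psi_{\rm r}^{\circ}}
\def\Rc{\Psi_{\rm c}}
\def\Re{\Psi_{\rm e}}
\begin{document}

\title{Robust Matrix Completion:\\ Sharp Rates and the Price of Corrupted Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study noisy completion of a bounded low-rank matrix when an adversary controls some columns and some individual observations. We show that a convex estimator attains the minimax rate with no logarithmic factor, whatever the number and size of the observations in the corrupted columns. We then find the minimax rate on the non-corrupted columns. If the adversary sees the clean data, the usual corruption term is replaced by a geometric mean of this term and a matrix completion rate. If it does not, the corruption term disappears, even when a constant fraction of the columns is corrupted. Under uniform sampling, the latter rate is attained in polynomial time up to logarithmic factors.
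\end{abstract}

\section{Introduction}

Matrix completion is the problem of estimating an $m_1\times m_2$ matrix $L_0$ of rank $r$ from $n\ll m_1m_2$ noisy entries. Let the entries be bounded by $a$, let $\sigma$ be the noise level, and put $v=\sigma\vee a$, $M=m_1\vee m_2$, $d=m_1+m_2$. Nuclear norm penalization then achieves a mean squared error per entry of order $v^2rM\log(d)/n$, see \cite{KoLT,Klopp}. In a recommendation system the columns are users, and some users may be malicious. One would like to know how much they can damage the predictions, above all those made for honest users.

Klopp, Lounici and Tsybakov \cite{KLT} studied this problem with noise. Suppose that $s$ columns carry corruptions bounded by $a$, and that $\tilde n$ corrupted observations are added to the $n$ clean ones. Their convex estimator has, with high probability, an error of order
\begin{equation}\label{old}
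v^2\log (d)\,\frac{n+\tilde n}{n}\cdot\frac{rM+\tilde n}{n}+\frac{a^2s}{m_2}.
\end{equation}
They prove a similar bound for entrywise corruptions. Their lower bounds have $\sigma\wedge a$ in place of $v$ and restrict $\tilde n$. Thompson \cite{Tho} and Sasai and Fujisawa \cite{SF} later allowed unbounded corruptions of individual responses; their bounds keep the factor $\log d$. Liu and Weng \cite{LW} removed this factor in the absence of corruptions, when $n/(m_1\wedge m_2)$ exceeds a power of $\log d$. Other results, such as \cite{CFMY}, require incoherence. In particular, Chen et al.\ \cite{CXCS} recover the clean columns exactly in the noiseless incoherent case, provided the fraction of corrupted columns is well below $n/(rm_1m_2)$. Guarantees for honest users alone were obtained by Steinhardt et al.\ \cite{SVC} for crowdsourcing and by Christiano \cite{Chr} for prediction with expert advice. We use an idea from each of these two papers, as indicated below.

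We allow $s$ arbitrary columns and, in the other columns, $o$ arbitrary insertions or deletions of observations. Set
\[
\Rr=\frac{v^2rM}{n},\qquad \Ro=\frac{v^2rm_1}{n},\qquad
\Rc=\frac{a^2s}{m_2},\qquad \Re=\frac{av\,o}{n}.
\]
We obtain the following minimax rates, each to be truncated at $a^2$. They are sharp up to absolute constants; the last two are for $o=0$.
\begin{center}
\begin{tabular}{lll}
Error measured on & Adversary & Minimax rate\\ \hline
all columns & sees the clean data & $\Rr+\Rc+\Re$\\
clean columns & sees the clean data & $\Rr+\sqrt{\Ro\Rc}$\\
clean columns & does not see them & $\Rr$
\end{tabular}
\end{center}
The first line is attained by a convex program. It removes from \eqref{old} the logarithm, all dependence on $\tilde n$, and the boundedness of the corruptions. To the best of our knowledge, the other two lines have no counterpart in the literature. For example, take a square matrix with $\sigma\asymp a\asymp1$ and one tenth of the columns corrupted. Then \eqref{old} does not tend to zero, whereas the error on the clean columns is of order $\sqrt{rM/n}$ or $rM/n$, depending on the adversary.

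The convex program also attains the second line when $m_1\gtrsim m_2$. Our estimators for the second line with $m_1\ll m_2$, and for the third line, are not computationally efficient. For the third line we also give a polynomial-time estimator, which needs uniform sampling and loses a factor $\log^6d$. We do not know whether this loss can be avoided.

Section \ref{prelim} introduces the model and the estimator, and Section \ref{general} gives the general upper bound. Sections \ref{columns} and \ref{entries} treat columnwise and entrywise corruptions. Section \ref{lower} contains the lower bounds. All proofs are in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Notation and model}

{\it General notation.} We write $\|A\|$ and $\|A\|_*$ for the operator and nuclear norms, and $\|A\|_1,\|A\|_2,\|A\|_\infty$ for the entrywise norms. The $k$th column of $A$ is $A^k$. The submatrix with columns in $S$ is $A_S$; we pad it with zeros when convenient. We set $m=m_1\wedge m_2$. The letters $C,c$ denote positive constants depending only on the parameters $\mu,\gamma$ of Section \ref{assumptions}.

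\medskip\noindent
{\it Clean observations.} The matrix $L_0$ belongs to
$\mathcal A=\{L:\operatorname{rank}L\le r,\ \|L\|_\infty\le a\}$, where $r\ge1$. The columns are split into a non-random unknown set $J$ of at most $s$ corrupted columns and its complement $T$. The clean sample consists of independent pairs $(X_i,Y_i)$ with
\[
Y_i=\langle X_i,L_0\rangle+\xi_i,\qquad i\in\Omega .
\]
Each $X_i$ has law $\Pi$, given by $\P(X_i=e_je_k^\top)=\pi_{jk}$ and supported on a set of entries $\mathcal I\subset\{1,\dots,m_1\}\times T$. Let $s_0=m_1|T|-|\mathcal I|$ and $\|A\|_\Pi^2=\sum\pi_{jk}A_{jk}^2$. The number $|\Omega|$ is non-random. We only know a number $n$ such that $n\le|\Omega|\le3n$, and we assume throughout that $n\le m_1m_2$.

\medskip\noindent
{\it Corruptions.} The adversary adds any finite number of observations, with any values, in the columns $J$. In the columns $T$ it inserts or deletes at most $o$ observations, whose list we denote by $\mathcal O$. It may use $L_0$ and the clean sample. We receive the resulting observations in random order. The two losses of interest are
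\[
\err(\hat L)=\frac{\|\hat L-L_0\|_2^2}{m_1m_2},\qquad
\err_T(\hat L)=\frac{\|(\hat L-L_0)_T\|_2^2}{m_1m_2}.
\]
The columnwise model of \cite{KLT} is contained in the case $o=s_0=0$. Its entrywise model is contained in the case $J=\emptyset$, with $s_0$ corrupted entries and $o=\tilde n$.

\subsection{Assumptions on the sampling and the noise}\label{assumptions}

\begin{assumption}\label{A1}
For some $\mu\ge1$, we have $\pi_{jk}\ge(\mu m_1m_2)^{-1}$ for all $(j,k)\in\mathcal I$.
\end{assumption}

\begin{assumption}\label{A2}
For some $\gamma\ge1$,
\[
\max_k\sum_j\pi_{jk}^2\le\frac{\gamma^2}{m_1m_2^2},\qquad
\max_j\sum_k\pi_{jk}^2\le\frac{\gamma^2}{m_1^2m_2}.
\]
\end{assumption}

The distribution $\Pi$ is otherwise unknown. Assumption \ref{A2} holds if $\pi_{jk}\le\gamma/(m_1m_2)$, as is assumed in \cite{KLT} for entrywise corruptions. For columnwise corruptions, \cite{KLT} imposes the first inequality but a weaker condition on the rows; see Remark 2 in Section \ref{general}.

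\begin{assumption}\label{A3}
We have $\E(|\xi_i|^3\mid X_i)\le\sigma^3$, and one of the following holds.
\begin{itemize}
\item[(a)] Given $X_i$, the law of $\xi_i$ is symmetric. We then set $h=4v$.
\item[(b)] $\E(\xi_i\mid X_i)=0$ and $\E\sum_{i\in\mathcal O}|Y_i|\le3vo$. We then set $h=\infty$.
\end{itemize}
\end{assumption}

Both models of \cite{KLT} satisfy (b), after multiplying $\sigma$ by a constant. Neither alternative restricts the corrupted columns.

\subsection{A convex estimator with capped column losses}

Let $H$ be the Huber function, with $H(t)=t^2/2$ for $|t|\le h$ and $H(t)=h|t|-h^2/2$ otherwise. The loss of column $k$ is
\[
\Phi_k(L)=\sum_{i\text{ observed in column }k}\bigl[H(Y_i-\langle X_i,L\rangle)-H(Y_i)\bigr].
\]
For $K\ge1$, we define
\begin{equation}\label{est}
\hat L\in\mathop{\rm arg\,min}_{\|L\|_\infty\le a}
\Bigl\{\sum_{k=1}^{m_2}\max\bigl(\Phi_k(L),-\kappa\bigr)+\lambda\|L\|_*\Bigr\},
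\end{equation}
where
\[
\kappa=\frac{3\gamma a^2n}{m_2},\qquad
\lambda=2\sqrt K\,\lambda_0,\qquad \lambda_0=250\,v\sqrt{\frac{\gamma n}{m}} .
\]
The program is convex. Since $\Phi_k(0)=0$, fitting a column can lower the objective by at most $\kappa$. This is about as much as a clean column can contribute, so there is no need to estimate the corruptions or to trim the data.

\section{A general upper bound}\label{general}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}--\ref{A3} hold. For every $K\ge1$, any solution of \eqref{est} satisfies
\[
\E\err_T(\hat L)\le C\Bigl(K\Rr+\frac{\Rc}{K}+\Re+\frac{a^2s_0}{m_1m_2}\Bigr).
\]
Moreover, $\err(\hat L)\le\err_T(\hat L)+4\Rc$.
\end{theorem}

\noindent\textbf{Remarks. 1.} There is no lower bound on $n$. With $K=1$, the estimator does not depend on $r,s,o$ or $s_0$.

\textbf{2.} Suppose that Assumption \ref{A2} is weakened to the marginal conditions $\sum_j\pi_{jk}\le\gamma/m_2$ and $\sum_k\pi_{jk}\le\gamma/m$, which hold in both settings of \cite{KLT}. Then the theorem remains true with $\lambda_0$ multiplied by $C\sqrt{\log d}$ and $\Rr$ by $\log d$; see the end of Appendix \ref{appF}.

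\textbf{3.} Under Assumption \ref{A3}(a), the bound also holds with probability at least $1-e^{-t}$ after adding $Cav\sqrt{t/n}$. Indeed, the bounded differences inequality applies to the variable $Z_1+Z_2$ of Appendix \ref{appA}.

\textbf{4.} Steinhardt et al.\ \cite{SVC} already limit the influence of adversarial users by changing the usual amount of nuclear norm regularization. Here the effect of $K$ is quantified by Lemma \ref{nuclear}. The logarithm is removed by Lemma \ref{barrier}.

\section{Columnwise corruptions}\label{columns}

In this section $o=s_0=0$.

\subsection{Adversaries who see the clean data}

\begin{corollary}\label{corcol}
Let Assumptions \ref{A1}--\ref{A3} hold. For $K=1$, we have $\E\err(\hat L)\le C(\Rr+\Rc)$. For $K=1\vee\sqrt{\Rc/\Rr}$, we have in addition
\[
\E\err_T(\hat L)\le C\bigl(\Rr+\sqrt{\Rr\Rc}\bigr).
\]
\end{corollary}

\noindent\textbf{Remarks. 1.} If the malicious users rate every item, then $\tilde n=sm_1$. The term $v^2\tilde n/n$ in \eqref{old} then exceeds $\Rc$ by a factor of at least $m_1m_2/n$.

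\textbf{2.} The loss in \cite{KLT} also includes the error in estimating the corruption matrix $S_0$, where $\|S_0\|_\infty\le a$. The estimator $\hat S=0$ has error at most $\Rc$, so the first bound covers that loss too.

\medskip
If $m_1\gtrsim m_2$, then $\Ro\asymp\Rr$. For matrices with many more columns than rows, the second bound can be improved.

\begin{theorem}\label{wide}
Let Assumptions \ref{A1} and \ref{A3}(a) hold, and let $\pi_{jk}\le\gamma/(m_1m_2)$. There is an estimator, depending on $r$ and $s$, such that
\[
\E\err_T(\hat L)\le C\bigl(\Rr+\sqrt{\Ro\Rc}\bigr).
\]
\end{theorem}

\subsection{Oblivious adversaries}

We now suppose, as in \cite{CXCS}, that the malicious users do not see the clean sample. They may still know $L_0$ and $\Pi$, collude, and choose which entries to report.

\begin{assumption}\label{A4}
The observations in the columns $J$ are independent of the clean sample. The clean pairs are i.i.d., and $\E(e^{t\xi_i}\mid X_i)\le e^{t^2\sigma^2/2}$ for all real $t$.
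\end{assumption}

\begin{theorem}\label{obl}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. There is a randomized estimator, not depending on $r$ or $s$, such that
\[
\E\err_T(\hat L)\le C\Rr .
\]
\end{theorem}

The estimator aggregates $2^{m_2}$ solutions of \eqref{est}, one for each set of columns, by the specialists algorithm of \cite{FSSW}. The use of one specialist for each set of users is due to Christiano \cite{Chr}. With the squared loss, the cost of aggregation is only of order $v^2m_2/n\le\Rr$.

\begin{theorem}\label{poly}
Let Assumption \ref{A4} hold and let $\Pi$ be uniform on the entries of the columns $T$. There is a randomized polynomial-time estimator, not depending on $r$ or $s$, such that for an absolute constant $C$,
\[
\E\err_T(\hat L)\le C\Rr\log^6d .
\]
\end{theorem}

\noindent\textbf{Remark.} Any fixed fraction of the columns, including a majority, may be corrupted in these two theorems. This does not contradict the impossibility result of \cite{CXCS}, which concerns exact recovery of the column space.

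\section{Entrywise corruptions}\label{entries}

\begin{corollary}\label{corent}
Let $J=\emptyset$ and let Assumptions \ref{A1}--\ref{A3} hold. For $K=1$,
\[
\E\err(\hat L)\le C\Bigl(\frac{v^2rM+av\,o}{n}+\frac{a^2s_0}{m_1m_2}\Bigr).
\]
\end{corollary}

\noindent\textbf{Remarks. 1.} Under Assumption \ref{A3}(b), this removes the factors $\log d$ and $(n+\tilde n)/n$ from the entrywise bound of \cite{KLT}. It also replaces $v^2$ by $av$ in the corruption term.

\textbf{2.} Replacing a response amounts to one deletion and one insertion. For symmetric noise, the corollary therefore covers the contamination model of \cite{Tho,SF}, with no logarithm of the dimension or of the contamination level.

\section{Minimax lower bounds}\label{lower}

Let the noise be i.i.d.\ $\mathcal N(0,\sigma^2)$ with $\sigma\ge0$, independent of the $X_i$, and let $\Pi$ be uniform on the entries of the columns $T$. We consider three minimax risks. In each, the supremum is over $L_0\in\mathcal A$, $|J|\le s$, $n\le|\Omega|\le3n$ and the adversary.
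\begin{itemize}
\item $\mathcal R_{\rm all}$ is the minimax value of $\E\err$.
\item $\mathcal R_{\rm ad}$ is the minimax value of $\E\err_T$ when $o=0$.
\item $\mathcal R_{\rm ob}$ is the minimax value of $\E\err_T$ when $o=0$ and Assumption \ref{A4} holds.
\end{itemize}

\begin{theorem}\label{minimax}
Let $1\le r\le m$, $0\le s\le m_2/2$ and $n_0\le n\le m_1m_2$, where $n_0$ is an absolute constant. Then, up to absolute constants,
\[
\mathcal R_{\rm all}\asymp a^2\wedge(\Rr+\Rc+\Re),\qquad
\mathcal R_{\rm ob}\asymp a^2\wedge\Rr .
\]
If also $n\le m_1m_2/32$, then
\[
\mathcal R_{\rm ad}\asymp a^2\wedge\bigl(\Rr+\sqrt{\Ro\Rc}\bigr).
\]
\end{theorem}

The theorem holds for every ratio $\sigma/a$. Optimality of the term $\Re$ refers to our model, in which the inserted values are arbitrary. We do not claim it for the smaller entrywise model of \cite{KLT}.

\appendix
\bigskip\noindent{\bf\Large Appendix}\medskip

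We use three standard results.
\begin{itemize}
\item {\it Contraction} \cite{MZ}. Let $\epsilon_i$ be independent random signs, let $\phi_i$ be $\zeta_i$-Lipschitz, and let $b$ be any function. Then
$\E\sup_t[b(t)+\sum\epsilon_i\phi_i(t_i)]\le\E\sup_t[b(t)+\sum\epsilon_i\zeta_it_i]$.
\item {\it Talagrand's inequality} \cite{KR}. Let $S$ be the supremum of a separable family of sums $\sum_ig_i(z_i)$ containing the zero sum. Suppose that the $z_i$ are independent, the terms are centered and bounded by $b$, and each sum has variance at most $V$. Then $S\le2\E S+C(\sqrt{Vt}+bt)$ with probability at least $1-e^{-t}$.
\item {\it Matrix Bernstein inequality} \cite{Tropp}. Let $Z_i$ be independent centered $d_1\times d_2$ matrices with $\|Z_i\|\le b$, and let $V=\|\sum\E Z_iZ_i^\top\|\vee\|\sum\E Z_i^\top Z_i\|$. Then $\|\sum Z_i\|\le C(\sqrt{Vt}+bt)$ with probability at least $1-(d_1+d_2)e^{-t}$. For a Rademacher series with fixed coefficients, the term $bt$ can be dropped.
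\end{itemize}
We write $p=n/(\mu m_1m_2)$.

\section{Proof of Theorem \ref{main}}\label{appA}

The proof rests on two lemmas. The first is proved in Appendix \ref{appF}.

\begin{lemma}\label{barrier}
Let $(X_i,\zeta_i)$, $i\le N$, be independent, with $\E(|\zeta_i|^3\mid X_i)\le w^3$. Let the $X_i$ be identically distributed $d_1\times d_2$ matrices, each equal to zero or to some $e_je_k^\top$. Put $D=d_1+d_2$ and $p_{jk}=N\P(X_i=e_je_k^\top)$. Suppose that every row and every column of $(p_{jk})$ has Euclidean norm at most $q\sqrt D$. Then, for independent random signs $\epsilon_i$,
\[
\sum_i\epsilon_i\zeta_iX_i=\Sigma'+\Sigma'',
\]
where $\|\Sigma'\|\le17w\sqrt{qD}$ almost surely and $\E\|\Sigma''\|_1\le C(1+q)wD$.
\end{lemma}

\begin{lemma}\label{nuclear}
Let $B^\top\Delta'=0$ and $B\Delta'^\top=0$, and let $A=[B+\Delta',\,Q]$ for an arbitrary block $Q$. Let $P$ be the projector onto the orthogonal complement of the range of $B$. Put $t=\|\Delta'\|_*$ and $w=\|PA\|_*$. Then $t\le w$ and, with the convention $0/0=0$,
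\[
\|A\|_*\ge\|B\|_*+w,\qquad \|A\|_*\ge\|[B,Q]\|_*+\frac{t^2}{2w}.
\]
\end{lemma}

\begin{proof}
We have $PA=[\Delta',PQ]$, so $t\le w$. Let $P'$ be the projector onto the orthogonal complement of the row space of $[B,0]$. Then $(I-P)A(I-P')=[B,0]$ and $PAP'=PA$. The nuclear norm is at least the sum of the nuclear norms of the diagonal blocks, which gives the first inequality.

For the second, let $\Gamma=(AA^\top)^{1/2}$, with inverses taken on its range. Since $\Gamma^2=BB^\top+QQ^\top+\Delta'\Delta'^\top$,
\[
\|[B,Q]\|_*\le\tfrac12\bigl(\tr\Gamma+\|\Gamma^{-1/2}[B,Q]\|_2^2\bigr)
=\|A\|_*-\tfrac12\|\Gamma^{-1/2}\Delta'\|_2^2 .
\]
Writing $\Delta'=(P\Gamma^{1/2})(\Gamma^{-1/2}\Delta')$, we get $t^2\le\tr(P\Gamma)\,\|\Gamma^{-1/2}\Delta'\|_2^2$. Finally, $\tr(P\Gamma)\le\|P\Gamma\|_*=\|PA\|_*=w$.
\end{proof}

The argument below does not use $\sum\pi_{jk}=1$. It remains valid if $X_i=0$ is allowed and stands for a missing observation.

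\medskip\noindent\textbf{1) The stochastic term.}
Let $\Delta$ be supported on the columns $T$, with $\|\Delta\|_\infty\le2a$. Put $\Delta_i=\langle X_i,\Delta\rangle$ and
\[
f_i(\Delta)=H'(\xi_i)\Delta_i-\tfrac12\Delta_i^2\,\mathbf 1\{|\xi_i|\le2\sigma\}.
\]
The function $H$ is convex, and quadratic on $[-4v,4v]$. Also $\E(H'(\xi_i)\mid X_i)=0$ and $\P(|\xi_i|>2\sigma\mid X_i)\le1/8$. Hence
\begin{equation}\label{curv}
H(\xi_i-\Delta_i)-H(\xi_i)\ge-f_i(\Delta),\qquad \E f_i(\Delta)\le-\tfrac7{16}\|\Delta\|_\Pi^2 .
\end{equation}
Define
\[
Z_1=\sup_\Delta\Bigl\{\sum_{i\in\Omega}\bigl(f_i(\Delta)-\E f_i(\Delta)\bigr)-\lambda_0\|\Delta\|_*\Bigr\}.
\]
As a function of $\Delta_i\in[-2a,2a]$, $f_i$ is Lipschitz with constant $\zeta_i=|H'(\xi_i)|+2a$. Apply Lemma \ref{barrier} with $w=3v$ and $q=3\gamma n/(m_1m_2)\le3\gamma$. It gives $2\|\Sigma'\|\le102v\sqrt{qd}\le\lambda_0$. By symmetrization and contraction,
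\begin{equation}\label{Z1}
\E Z_1\le\E\sup_\Delta\bigl\{2\langle\Sigma'+\Sigma'',\Delta\rangle-\lambda_0\|\Delta\|_*\bigr\}
\le4a\,\E\|\Sigma''\|_1\le Cv^2d .
\end{equation}

\noindent\textbf{2) The cap and the entrywise corruptions.}
Let $\Phi_k^0$ be the loss of column $k\in T$ computed from the clean sample. Since $H'$ is $1$-Lipschitz,
\[
-\Phi_k^0(L_0)\le U_k:=\sum_{i\in\Omega\text{ in column }k}\bigl[H'(\xi_i)\langle X_i,L_0\rangle+a^2/2\bigr].
\]
Assumption \ref{A2} implies $\sum_j\pi_{jk}\le\gamma/m_2$. Thus $\E U_k\le\kappa/2$ and $\operatorname{Var}U_k\le2\kappa v^2$. From $(t-\kappa/2)_+\le t^2/(2\kappa)$ we get $\E(U_k-\kappa)_+\le v^2$. So $Z_2=\sum_{k\in T}(U_k-\kappa)_+$ satisfies $\E Z_2\le v^2m_2$.

Next, for $\|L\|_\infty\le a$,
\[
\sum_{k\in T}|\Phi_k(L)-\Phi_k^0(L)|\le Z_3:=a\sum_{i\in\mathcal O}\min(h,|Y_i|+a),
\]
and $\E Z_3\le4avo$ by Assumption \ref{A3}.

Put $\mathcal F(L)=\sum_{k\in T}\max(\Phi_k(L),-\kappa)$ and $Z=Z_1+Z_2+2Z_3$. We use $\max(\Phi_k^0,-\kappa)\ge\Phi_k^0$ at $L_0+\Delta$, and $\max(\Phi_k^0,-\kappa)\le\Phi_k^0+(U_k-\kappa)_+$ at $L_0$. With \eqref{curv}, this gives, whenever $\|L_0+\Delta\|_\infty\le a$,
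\begin{equation}\label{rsc}
\mathcal F(L_0+\Delta)-\mathcal F(L_0)\ge\tfrac n4\|\Delta\|_\Pi^2-\lambda_0\|\Delta\|_*-Z,
\end{equation}
where $\E Z\le Cn(\Rr+\Re)$.

\medskip\noindent\textbf{3) Two comparisons.}
Write $B=(L_0)_T$ and $\hat L=[B+\Delta,\,Q]$. Let $\Delta'$ be obtained by projecting $\Delta$ away from the column space of $B$ on the left and from its row space on the right. Then
\[
\|\Delta-\Delta'\|_*\le\rho:=\sqrt{2r}\,\|\Delta\|_2 .
\]
Let $A,t,w$ be as in Lemma \ref{nuclear}, so that $\|\hat L\|_*\ge\|A\|_*-\rho$ and $\|\Delta\|_*\le t+\rho$. By Assumption \ref{A1},
\begin{equation}\label{frob}
p\|\Delta\|_2^2\le n\|\Delta\|_\Pi^2+4pa^2s_0 .
\end{equation}
Since $\lambda\ge2\lambda_0$, it follows that
\[
(\lambda+\lambda_0)\rho\le\tfrac p8\|\Delta\|_2^2+9r\lambda^2/p
\le\tfrac n8\|\Delta\|_\Pi^2+pa^2s_0+9r\lambda^2/p .
\]
Set $G=Z+pa^2s_0+9r\lambda^2/p$.

We first compare $\hat L$ with the feasible matrix $[B,0]$. Each corrupted column contributes at least $-\kappa$ to the objective at $\hat L$, and contributes $0$ at $[B,0]$. By \eqref{rsc} and the first inequality of Lemma \ref{nuclear},
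\[
\tfrac n8\|\Delta\|_\Pi^2+\lambda w-\lambda_0t\le G+s\kappa .
\]
As $t\le w$, this yields $w\le2(G+s\kappa)/\lambda$.

We then compare $\hat L$ with the feasible matrix $[B,Q]$. The losses of the corrupted columns now cancel. The second inequality of Lemma \ref{nuclear} gives
\begin{equation}\label{final}
\frac n8\|\Delta\|_\Pi^2\le G+\lambda_0t-\frac{\lambda t^2}{2w}
\le G+\frac{\lambda_0^2w}{2\lambda}\le G+\frac{G+s\kappa}{4K}.
\end{equation}
We have $r\lambda^2/p\le CKn\Rr$ and $s\kappa=3\gamma n\Rc$. Taking expectations in \eqref{final} and using \eqref{frob} proves the first claim. The second holds because $\|\hat L-L_0\|_\infty\le2a$. Corollaries \ref{corcol} and \ref{corent} are special cases. \qed

\section{Proof of Theorem \ref{wide}}

Let $u(t)=r(m_1+t)+t\log(em_2/t)$, which is concave and increasing on $[0,m_2]$. Call a pair $(L,S)$ {\it plausible} if $L\in\mathcal A$, $|S|\ge m_2-s$, and
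\begin{equation}\label{plaus}
\sum_{k\in P}\bigl(\Phi_k(L')-\Phi_k(L)\bigr)\ge\frac p4\|(L'-L)_P\|_2^2-C_1v^2u(|P|)
\end{equation}
for all $P\subset S$ and all $L'\in\mathcal A$. Here $C_1$ is a large constant. Let $\hat L$ minimize, over $\|A\|_\infty\le a$, the maximum of $\|(A-L)_S\|_2^2$ over all plausible pairs. Set $\hat L=0$ if there is no such pair.

\medskip\noindent\textbf{1) The true pair is plausible.}
Fix a nonempty $P\subset T$ and write $u=u(|P|)$. Let $S(\rho)$ be the supremum of $\sum_i(f_i(\Delta)-\E f_i(\Delta))$ over matrices $\Delta$ supported on the columns $P$, of rank at most $2r$, with $\|\Delta\|_\infty\le2a$ and $p\|\Delta\|_2^2\le\rho^2$. Since $\pi_{jk}\le\gamma/(m_1m_2)$, the proof of \eqref{Z1} applies to this submatrix, with the same $q$ and with $D=m_1+|P|$. It gives
\[
\E S(\rho)\le C(v\rho\sqrt u+v^2u).
\]
The summands are bounded by $Cv^2$, and each sum has variance at most $Cv^2\rho^2$. For $l\ge1$, apply Talagrand's inequality with $\rho_l^2=2^lC_1v^2u$ and $t=2^lu$. If $C_1$ is large enough, then with probability at least $1-2e^{-2u}$ we have $S(\rho_l)\le\rho_l^2/16$ for all $l\ge1$. For a given $\Delta$, take the least $l$ with $p\|\Delta\|_2^2\le\rho_l^2$ and use \eqref{curv}. This proves \eqref{plaus} for $L=L_0$ and this $P$.

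Since $\binom{m_2}{t}\le(em_2/t)^t$, the union bound over $P$ shows that $(L_0,T)$ is plausible with probability at least $1-2e^{-2m_1}$. The complementary event contributes at most $Ca^2/m_1\le C\Rr$ to the risk.

\medskip\noindent\textbf{2) The plausible pairs have a small radius.}
Adding \eqref{plaus} for two plausible pairs gives
\begin{equation}\label{pair}
\|(L-L')_P\|_2^2\le4C_1v^2u(|P|)/p\qquad\text{for all }P\subset S\cap S'.
\end{equation}
The set of plausible pairs is compact. By the minimax theorem, the value of the problem defining $\hat L$ equals $\min_A\E\|(A-L)_S\|_2^2$ for some random plausible pair $(L,S)$. Let $(L',S')$ be an independent copy and $q_k=\P(k\in S)$. The minimum is attained at the conditional means given $k\in S$. Column $k$ contributes $0$ if $q_k=0$, and otherwise contributes
\[
\frac1{2q_k}\E\bigl[\mathbf 1\{k\in S\cap S'\}\|L^k-L'^k\|_2^2\bigr]\le q_ka^2m_1 .
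\]
Fix an integer $j_0\ge1$. Since $\sum_k(1-q_k)\le s$, at most $2s$ columns have $q_k\le2^{-j_0}$. Together they contribute at most $2^{1-j_0}sa^2m_1$.

For $0\le j<j_0$, let $P_j=\{k:2^{-j-1}<q_k\le2^{-j}\}$. Then $\E|P_j\cap S\cap S'|\le4^{-j}m_2$. By \eqref{pair} and Jensen's inequality, $P_j$ contributes at most
\[
Cv^2p^{-1}2^ju(4^{-j}m_2)\le Cv^2p^{-1}\bigl(2^jrm_1+2^{-j}(r+j)m_2\bigr).
\]
We sum over $j$ and divide by $m_1m_2$. Whenever $(L_0,T)$ is plausible, we obtain
\[
\err_T(\hat L)\le C\bigl(\Rr+2^{j_0}\Ro+2^{-j_0}\Rc\bigr).
\]
It remains to optimize over $j_0$. \qed

\section{Proof of Theorem \ref{obl}}

Give the observations independent time stamps, uniform on $[-1,1]$. For each set $S$ of columns, let $L^S$ solve \eqref{est} using the observations with negative stamps, under the extra constraint that the columns outside $S$ vanish. We take $K=1$ and $h=\infty$, with $2\sigma$ in place of $\sigma$ so that Assumption \ref{A3}(b) holds.

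For $S=T$, the proof of Theorem \ref{main} applies with $\pi/2$ in place of $\pi$. The block $Q$ vanishes, so the term $s\kappa$ is absent from \eqref{final}. Therefore
\begin{equation}\label{expert}
\E\|L^T-L_0\|_\Pi^2\le C\Rr .
\end{equation}

We process the remaining observations in order of time, starting from the weights $w(S)=2^{-m_2}$. At time $t\in[0,1]$, the $k$th column of the predictor $F=F_t$ is the $w$-weighted average of the $k$th columns of $L^S$ over $S\ni k$. Let $\eta=1/(9v^2)$. On receiving a value $Y$ at the entry $(j,k)$, set
\[
\delta_S=L^S_{jk}-F_{jk},\qquad g_S=\exp\bigl(\eta(Y-F_{jk})\delta_S-\eta\delta_S^2/2\bigr),
\]
and let $\bar g$ be the weighted average of $g_S$ over $S\ni k$. Multiply $w(S)$ by $g_S/\bar g$ for $S\ni k$, and leave the other weights unchanged. The estimator is $\hat L=\int_0^1F_t\,dt$.

The total weight stays equal to $1$, so $\log w(T)$ increases by at most $m_2\log2$ over the whole run. Moreover, $w(T)$ changes only at clean observations.

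Consider a clean observation at $(j,k)$ that is independent of the current weights and of the matrices $L^S$. We use the mirror averaging argument of \cite{JRT}. Put $e=(L_0-F)_{jk}$ and $z_S=\eta e\delta_S$. Then $|z_S|\le1/2$ and $z_S^2\le4\eta^2a^2\delta_S^2$. As $\eta(\sigma^2+8a^2)\le1$, averaging over the noise gives
\[
\E g_S\le\exp\bigl(z_S-(\eta-\eta^2\sigma^2)\delta_S^2/2\bigr)\le e^{z_S-z_S^2}\le1+z_S .
\]
The weighted average of $z_S$ is zero, so $\E\log\bar g\le0$. Also $\E\log g_T=\frac\eta2(e^2-(e-\delta_T)^2)$. Averaging over $(j,k)$, the expected increment of $\log w(T)$ is at least
\[
\frac\eta2\bigl(\|F-L_0\|_\Pi^2-\|L^T-L_0\|_\Pi^2\bigr).
\]

For the analysis, run the procedure with one additional clean observation. By Assumption \ref{A4}, all $|\Omega|+1$ clean observations produce the same expected increment. If the additional one has stamp $t>0$, it meets the predictor $F_t$ and the matrix $L^T$ of the actual run, and it is independent of the state of that run. Consequently,
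\[
\frac{\eta(|\Omega|+1)}4\,\E\Bigl[\int_0^1\|F_t-L_0\|_\Pi^2\,dt-\|L^T-L_0\|_\Pi^2\Bigr]\le m_2\log2 .
\]
The theorem follows from convexity, \eqref{expert} and Assumption \ref{A1}. \qed

\section{Proof of Theorem \ref{poly}}

The algorithm removes columns at random according to a leverage score. It is related to the filters of \cite{DKKLMS} and to the rank-counting argument of \cite{HM}. A removed column is not discarded: it is estimated in a subspace determined by the time of its removal.

Let $\ell$ be the least odd integer above $C_0\log d$, with $C_0$ large. Below, ``with high probability'' means with probability at least $1-d^{-5}$. The final estimate is clipped to $[-a,a]$. Since $\Rr\ge a^2/m$, the $O(\ell)$ exceptional events have a negligible effect on the risk.

\medskip\noindent\textbf{1) Stages.}
Assign each observation independently and uniformly to one of $\ell$ parts. Each stage uses a new part. It receives the set $R$ of the $\rho$ rows not yet estimated, and it estimates $\lceil\rho/2\rceil$ of them. Put
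\[
q=\Bigl\lfloor\frac{n\rho}{4\ell^2m_1m_2}\Bigr\rfloor .
\]
If $q<\ell$, we stop and estimate the remaining rows by zero, at a cost of at most $4\ell^3a^2m_2/n$. Otherwise, we condition on the earlier stages and on the numbers of clean observations in the parts. With high probability, each of these numbers is at least $3n/(4\ell)$.

From each column, draw at random without replacement $\ell+2$ ordered groups of $q$ observations lying in the rows $R$. The groups are numbered $0,\dots,\ell+1$. A column with too few observations is set to zero. Responses larger than $b=2v\sqrt\ell$ in absolute value are replaced by zero. With high probability, neither operation affects a clean column. By coupling, we may therefore assume that the clean groups consist of independent untruncated observations.

Let $A_l$ be the matrix whose $k$th column is $(\rho/q)\sum Y_ie_{j_i}$, where the sum is over group $l$ of column $k$ and $j_i$ is the row of observation $i$. Let $R'$ consist of the $\lceil\rho/2\rceil$ rows of $R$ with the fewest observations in group $0$. Each of these rows has at most $2qm_2/\rho$ such observations. Restrict all matrices to $R'$, and call $L$ the restriction of $L_0$. Given group $0$, the vectors $A_l^k$ with $k\in T$ and $l\ge1$ are independent. They have mean $L^k$ and covariance at most $\nu I$, where
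\[
\nu=2v^2\rho/q\le16v^2\ell^2m_1m_2/n .
\]

\noindent\textbf{2) Norm bounds.}
Let $\Lambda^2=C_2\nu M\ell^2$, with $C_2\ge10$ large. We claim that, with high probability,
\begin{equation}\label{norms}
\|(A_0-L)_T\|\le\Lambda,\qquad \max_{1\le l\le\ell}\|A_0-A_l\|\le\Lambda .
\end{equation}
For the first bound, apply the matrix Bernstein inequality on all the rows $R$, with responses truncated at $b$. The variance is at most $\nu M$, the summands have norm at most $2b\rho/q$, and $q\ge\ell$. Truncation changes the mean by at most $v\le\Lambda$ in operator norm.

The second bound includes the corrupted columns. In every column, pair the $i$th observations of groups $0$ and $l$. Condition on the unordered pairs; their orientations are then independent fair coins. Let $R^*$ be the set of rows holding at most $16qM/\rho$ of the paired observations. Since $qM/\rho\ge\ell$, Hoeffding's inequality shows that, except with probability $de^{-\ell}$, every other row has more than $2qM/\rho$ observations in group $0$. Then $R'\subset R^*$. On the rows $R^*$, and when all responses are bounded by $b$, the matrix $A_0-A_l$ is a Rademacher series with variance at most $32b^2\rho M/q=64\nu M\ell$. This proves \eqref{norms}.

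\medskip\noindent\textbf{3) The algorithm within a stage.}
For a set $S$ of columns, let $\sigma_i$ and $u_i$ be the singular values and left singular vectors of $(A_0)_S$. Let $D=D(S)$ be the number of $\sigma_i$ exceeding $4\Lambda$. Define
\[
V(S)=\operatorname{span}(u_1,\dots,u_D),\qquad \Theta=\sum_{i\le D}\sigma_i^{-1}u_iu_i^\top,
\]
\[
w_k=\Bigl(\med_{1\le l\le\ell}\|\Theta A_l^k\|_2^2-\frac{D}{8m_2}\Bigr)_+ ,\qquad k\in S.
\]
Start with all the columns. While some $w_k$ is positive, remove one column from $S$, chosen with probability proportional to $w_k$, and recompute. Along this run, $D(S)$ does not increase. Divide the run into at most $\ell$ epochs according to the dyadic interval containing $D(S)$, with $D=0$ forming its own epoch.

Let $S_k$ be the state at which column $k$ is removed, or the final state if it is never removed. Let $V_k=V(S^*)$, where $S^*$ is the first state of the epoch containing $S_k$. Thus $\dim V_k\le2D(S_k)$. We estimate $L^k$ by the projection of $A_{\ell+1}^k$ onto $V_k$.

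\medskip\noindent\textbf{4) The scores of clean columns.}
With high probability, at every visited state $S$ and for all $k\in S\cap T$,
\begin{equation}\label{median}
\med_{1\le l\le\ell}\|\Theta(A_l^k-L^k)\|_2^2\le10\nu\|\Theta\|_2^2 .
\end{equation}
To see this, first suppose that $\Theta$ is independent of $(A_l^k)_{l\ge1}$, given group $0$. By Markov's inequality, \eqref{median} then fails with probability at most $2^\ell10^{-\ell/2}$.

Now realize each removal as the minimizer of $E_{k}/w_k$, with fresh independent exponential variables $E_k$. Fix $k\in T$, and consider the run in which $w_k$ is always replaced by zero. By Assumption \ref{A4}, this run is independent of $(A_l^k)_{l\ge1}$, given group $0$. It visits every state of the true run that contains $k$. A union bound over the columns and over at most $m_2$ states proves \eqref{median}.

\medskip\noindent\textbf{5) The error.}
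Consider a state with $D\ge1$ at which \eqref{norms} and \eqref{median} hold. We have
\[
\|\Theta(A_0)_S\|_2^2=D,\quad \|\Theta(A_0)_S\|\le1,\quad
\|\Theta\|\le\frac1{4\Lambda},\quad \|\Theta\|_2^2\le\frac{D}{16\Lambda^2}.
\]
At least half of the values $\|\Theta A_l^k\|_2^2$ do not exceed their median. Hence
\[
\|\Theta A_0^k\|_2^2\le2\med_l\|\Theta A_l^k\|_2^2+\frac4\ell\sum_{l=1}^\ell\|\Theta(A_0-A_l)^k\|_2^2 .
\]
Summing over $k\in S$ and using \eqref{norms}, we find that the medians add up to at least $3D/8$. So $\sum_{k\in S}w_k\ge D/4$, and the run cannot stop before $D=0$.

For $k\in S\cap T$, inequality \eqref{median} and $\Lambda^2\ge10\nu m_2$ give $w_k\le2\|\Theta L^k\|_2^2$. Since $L$ has rank at most $r$,
\[
\sum_{k\in S\cap T}w_k\le2r\|\Theta L_{S\cap T}\|^2\le2r(5/4)^2\le4r .
\]
The removed column is therefore clean with probability at most $16r/D$. Let $\mathcal G$ be the event that \eqref{norms} and \eqref{median} hold throughout the run. Summing over at most $m_2$ removals, we get
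\[
\E\Bigl[\mathbf 1_{\mathcal G}\sum_{k\in T}\dim V_k\Bigr]\le32rm_2 .
\]

For the first state $S^*$ of an epoch, the projection of $L_{S^*\cap T}$ onto $V(S^*)^\perp$ has rank at most $r$. On $\mathcal G$, its operator norm is at most $5\Lambda$. Hence $\sum_{k\in T}\operatorname{dist}^2(L^k,V_k)\le25r\Lambda^2\ell$ on $\mathcal G$.

The clean columns of $A_{\ell+1}$ are independent of the run. So the expected squared error of the stage on $\mathcal G$ is at most
\[
25r\Lambda^2\ell+32\nu rm_2\le Cm_1m_2\Rr\ell^5 .
\]
There are at most $\ell$ stages, and the theorem follows. \qed

\section{Proof of Theorem \ref{minimax}}

The upper bounds follow from Theorems \ref{main}, \ref{wide} and \ref{obl}, with $\mu=1$ and $\gamma=2$, and from the estimator $\hat L=0$.

For the lower bounds we draw $|\Omega|$ from the Poisson law with mean $2n$. The clean entries then receive independent Poisson numbers of observations, with a common mean $\theta\le4n/(m_1m_2)$. In each construction we count only the error on the nonzero entries of $L_0$. We may assume $\|\hat L\|_\infty\le a$, so this error never exceeds a constant multiple of the Bayes risk that we obtain. Since $\P(|\Omega|\notin[n,3n])\le2/n$, the bounds carry over to our model when $n\ge n_0$.

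A {\it cell} is a set of $b$ clean entries in one row, all equal to $a$ or all equal to $-a$. Let $P_+$ and $P_-$ be the two corresponding laws of the data in a cell, and let $b_*=v^2m_1m_2/(a^2n)\ge1$. The Hellinger affinity of $P_+$ and $P_-$ is $\exp(-b\theta(1-e^{-a^2/(2\sigma^2)}))\ge e^{-4b/b_*}$. Hence their total variation distance satisfies
\begin{equation}\label{tv}
\operatorname{TV}(P_+,P_-)^2\le1-e^{-8b/b_*}.
\end{equation}

\noindent\textbf{1) The term $\Rr$.}
We use no corruptions, so by symmetry we may assume $m_1=M$. Let $b=\lfloor b_*\wedge(m_2/r)\rfloor\ge1$. Take $r$ disjoint blocks of $b$ columns, give independent uniform signs to the resulting $rm_1$ cells, and set the other entries to zero. This matrix belongs to $\mathcal A$. By \eqref{tv}, each cell has Bayes squared error at least $ca^2b$. All three risks are therefore at least $ca^2rb/m_2\ge c(a^2\wedge\Rr)$.

\medskip\noindent\textbf{2) The term $\Rc$.}
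Let $L_0$ equal $a$ on all of $s$ corrupted columns, or $-a$ on all of them, and let it vanish elsewhere. The adversary reports nothing. The data have the same law in both cases, so $\mathcal R_{\rm all}\ge c\Rc$.

\medskip\noindent\textbf{3) The term $\Re$.}
Take $J=\emptyset$ and $b=\lfloor m_1\min(1,ov/(20an))\rfloor$. If $b=0$, then $\Re\le20a^2/m_1\le20\Rr$, and Step 1 suffices. Otherwise, let $L_0$ equal $\pm a$ on the first $b$ rows, with a common sign, and let it vanish elsewhere. Put $N_\pm=\mathcal N(\pm a,\sigma^2)$. At each entry of these rows, the adversary inserts a Poisson process of responses with intensity $\theta(N_\mp-N_\pm)_+$. The data then have the same law for both signs, and the Bayes risk is at least $a^2b/m_1$.

Since $\operatorname{TV}(N_+,N_-)\le a/v$, the expected number of insertions is at most $o/10$. The budget is thus exceeded with probability at most $1/10$, and in that case we let the adversary do nothing. The loss is at most $4a^2b/m_1$, so $\mathcal R_{\rm all}\ge ca^2b/m_1\ge c(a^2\wedge\Re)$.

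\medskip\noindent\textbf{4) The term $\sqrt{\Ro\Rc}$.}
Let $b=\lfloor b_*/32\rfloor\ge1$ and $q=\lfloor\sqrt{s/(rb)}\rfloor$. If $q=0$, then $\Rc\le\Ro$, and Step 1 suffices. Suppose that $q\ge1$. We construct a single law of the data that has $q+1$ different explanations in the model.

By \eqref{tv}, $\operatorname{TV}(P_+,P_-)\le1/2$. The normalized minimum $Q_0$ of $P_+$ and $P_-$ therefore satisfies $Q_0\le2P_\pm$. Hence $Q_\pm=2P_\pm-Q_0$ are probability measures.

For $1\le g\le r$ and $0\le i\le q$, draw independent uniform vectors $u_{g,i}\in\{-a,a\}^{m_1}$. For each $g$ and each pair $\{i,j\}$ of distinct indices, reserve a block $B_{g,\{i,j\}}$ of $b$ columns. This uses $rb\binom{q+1}2\le s$ columns. Given the vectors, generate the data in the rows of these blocks independently. In a row of $B_{g,\{i,j\}}$, use $Q_+$ if $u_{g,i}$ and $u_{g,j}$ are both positive in that row, $Q_-$ if both are negative, and $Q_0$ otherwise. The remaining columns are clean and equal to zero.

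In explanation $i$, the corrupted columns are those of the blocks whose pair does not contain $i$. The matrix $L_0$ has all the columns of $B_{g,\{i,j\}}$ equal to $u_{g,i}$, and vanishes elsewhere. It belongs to $\mathcal A$. The number of clean columns, and hence $\theta$, is the same for all $i$. Given $u_{1,i},\dots,u_{r,i}$, the cells of the clean blocks are independent with laws $(Q_\pm+Q_0)/2=P_\pm$. So the clean data follow the model. The adversary generates the other blocks from their conditional law given $L_0$ and the clean data.

For any vector $z$, we have $\|z-u_{g,i}\|_2^2+\|z-u_{g,j}\|_2^2\ge\frac12\|u_{g,i}-u_{g,j}\|_2^2$, and the right-hand side has mean $a^2m_1$. Averaging the risk over the $q+1$ explanations, we obtain the lower bound
\[
\frac1{q+1}\cdot rb\binom{q+1}2\cdot\frac{a^2m_1}{m_1m_2}
=\frac{a^2rbq}{2m_2}\ge c\,\frac{a^2\sqrt{srb_*}}{m_2}=c\sqrt{\Ro\Rc}.
\]
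Together with Step 1, this gives the bound on $\mathcal R_{\rm ad}$. \qed

\section{Proof of Lemma \ref{barrier}}\label{appF}

It is well known that deleting a few entries can regularize the norm of a sparse random matrix, see \cite{KMO,LLV}. We need to bound the $\ell_1$ mass of the deleted entries. For this we use the barrier method of \cite{BSS,SV}, with the potential of \cite{ALO}.

Let $\eta=w\sqrt q$. For a symmetric $D\times D$ matrix $B$, put
\[
F(B)=\min_{u>\lambda_{\max}(B)}\bigl\{u+\eta^2\tr(uI-B)^{-1}\bigr\}.
\]
Then $F(B)\ge\lambda_{\max}(B)$ and $F(0)=2\eta\sqrt D$. At the minimizer, $R=(uI-B)^{-1}$ satisfies $\tr R^2=\eta^{-2}$. In particular, $\eta\|R\|\le1$ and $\sum_jR_{jj}^2\le\eta^{-2}$.

Index the $D$ coordinates by the rows and the columns. If $X_i$ is the entry $(j,k)$, put $E=e_je_k^\top+e_ke_j^\top$. Start from $B_0=0$, and let $R$ correspond to $B_{i-1}$. We accept observation $i$ if $X_i\ne0$ and
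\[
|\zeta_i|(R_{jj}+R_{kk})\le1/2 .
\]
In that case we set $B_i=B_{i-1}+\epsilon_i\zeta_iE$. Otherwise we set $B_i=B_{i-1}$.

\medskip\noindent\textbf{1) Accepted observations.}
The matrix $W=\zeta_iR^{1/2}ER^{1/2}$ has rank at most $2$. Its norm is at most $1/2$, because $\pm E\preceq e_je_j^\top+e_ke_k^\top$. Thus $(I-\epsilon_iW)^{-1}\preceq I+\epsilon_iW+2W^2$. Keeping the same $u$ in the definition of $F$, we get
\[
\frac{F(B_i)-F(B_{i-1})}{\eta}\le\epsilon_if+2g,\qquad f=\eta\tr(RW),\quad g=\eta\tr(RW^2).
\]
Here $0\le g\le1/2$. By the Cauchy--Schwarz inequality on the range of $W$, we also have $f^2\le2g$. The average of $e^{\epsilon_if+2g}$ over $\epsilon_i$ is therefore at most $e^{3g}\le1+7g$. Set $f=g=0$ if the observation is not accepted.

From $ERE\preceq2(R_{kk}e_je_j^\top+R_{jj}e_ke_k^\top)$ we obtain
\[
g\le2\eta\zeta_i^2\bigl[(R^2)_{jj}R_{kk}+(R^2)_{kk}R_{jj}\bigr].
\]
The assumption on $(p_{jk})$ gives $\sum_kp_{jk}R_{kk}\le q\sqrt D/\eta$, and likewise for the columns. So, given the past,
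\[
\E g\le\frac{2\eta w^2}{N}\cdot\frac{q\sqrt D}{\eta}\cdot\tr R^2=\frac{2\sqrt D}{N}.
\]
It follows that $\E e^{F(B_N)/\eta}\le e^{16\sqrt D}$. The event $\mathcal B=\{\lambda_{\max}(B_N)>17\eta\sqrt D\}$ thus has probability at most $e^{-\sqrt D}$. Note that $\lambda_{\max}(B_N)$ is the operator norm of the sum of the accepted terms $\epsilon_i\zeta_iX_i$.

\medskip\noindent\textbf{2) Rejected observations.}
A rejected observation with $X_i\ne0$ satisfies $|\zeta_i|\le8|\zeta_i|^3(R_{jj}^2+R_{kk}^2)$. The row and column sums of $(p_{jk})$ are at most $qD$. The expected total $\ell_1$ mass of the rejected terms is therefore at most $8w^3qD\eta^{-2}=8wD$.

Let $\Sigma'$ be the sum of the accepted terms outside $\mathcal B$, and let $\Sigma'=0$ on $\mathcal B$. By the Cauchy--Schwarz inequality, the event $\mathcal B$ adds at most $w(1+qD^2)e^{-\sqrt D/2}\le C(1+q)w$ to $\E\|\Sigma''\|_1$. \qed

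\medskip\noindent{\it Proof of Remark 2 in Section \ref{general}.}
Under the marginal conditions alone, accept the observations with $|\zeta_i|\le b:=w\sqrt{n/(m\log d)}$. By the matrix Bernstein inequality, their sum has norm at most $Cw\sqrt{n\log(d)/m}$ with probability at least $1-d^{-4}$. The rejected terms have expected $\ell_1$ mass at most $3nw^3/b^2=3wm\log d$, and the exceptional event is treated as above. Use this decomposition in \eqref{Z1}. The rest of Appendix \ref{appA} uses Assumption \ref{A2} only through the column marginals. \qed

\end{document}
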